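\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title{A Short Proof of the Approximation Bounds for Directed\\
Minimum Weight Cycle in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Weight Cycle (MWC) problem asks for the weight of a lightest cycle in a graph. For directed graphs in the CONGEST model, Manoharan and Ramachandran proved that $\tilde{O}(n^{4/5}+D)$ rounds suffice for a 2-approximation without weights and for a $(2+\epsilon)$-approximation with weights, and that every constant factor approximation needs $\Omega(\sqrt{n}/\log n)$ rounds.

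We give a short proof of all three statements. Our algorithms take $\tilde{O}(n^{2/3}+D)$ rounds, matching the later bound of Chechik, Lifshitz and Mukhtar. They use one communication routine, a shortest path search in which each vertex has a deadline. A greedy choice of landmarks and one union bound show that each search is small. A four-line loop then runs the searches without congestion.
\end{abstract}

\section{Introduction}

We consider the problem of approximating the minimum weight of a cycle (MWC) in a directed graph $G=(V,E)$ that also serves as the communication network. The exact value can be found in $\tilde{O}(n)$ rounds\footnote{Here $n=|V|$ and $D$ is the undirected diameter. The notation $\tilde{O}$, $\tilde{\Omega}$ hides factors polylogarithmic in $n$, and $\log$ is to base 2.} from all pairs shortest paths~\cite{BN}, and every constant ratio below 2 requires $\tilde{\Omega}(n)$ rounds~\cite{MR22}.

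The main theorem of Manoharan and Ramachandran~\cite[Theorem~1]{MR} shows that the problem becomes sublinear at ratio 2 (or $2+\epsilon$ with weights), while remaining polynomially hard at every constant ratio. Chechik, Lifshitz and Mukhtar~\cite{CLM} later lowered the exponent in the upper bounds from $4/5$ to $2/3$. In this paper we prove that theorem, with the exponent $2/3$, by an elementary argument. Table~\ref{tab:results} lists the bounds.

\begin{table}[h]
\caption{CONGEST bounds for directed MWC. The ratio $\alpha$ is any constant.}
\label{tab:results}
\centering
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Ratio} & \textbf{Rounds} & \textbf{Ref.} & \textbf{Proved here}\\ \hline\hline
$\alpha$ & $\Omega(\sqrt{n}/\log n)$ & \cite{MR} & Thm~\ref{thm:main}.A\\
$3-\epsilon$ & $\tilde{\Omega}(n^{3/5})$ & \cite{CCD,CLM} & \\ \hline
$2$ (unweighted), $2+\epsilon$ (weighted) & $\tilde{O}(n^{4/5}+D)$ & \cite{MR} & implied by next row\\
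$2$ (unweighted), $2+\epsilon$ (weighted) & $\tilde{O}(n^{2/3}+D)$ & \cite{CLM} & Thm~\ref{thm:main}.B, C\\ \hline
\end{tabular}
\end{table}

\subsection{Preliminaries}

\textbf{The CONGEST Model.}
The network is the undirected graph underlying $G$, which is connected. Each vertex has a distinct identifier and knows its incident edges, with their directions and weights. In one round, one word of $O(\log n)$ bits may cross each link in each direction. Local computation is free. Weights are integers in $\{0,\dots,W\}$ with $W=\mathrm{poly}(n)$, and there are no self-loops.

We use two standard operations~\cite{Peleg}. A total of $M$ words can be broadcast to all vertices in $O(M+D)$ rounds, and a global minimum, maximum or sum can be computed by convergecast in $O(D)$ rounds. In particular, all vertices may be assumed to know $n$ and $W$. We write $d(x,y)$ for the distance from $x$ to $y$, which may be infinite. Throughout, $n$ is sufficiently large, and `w.h.p.' means with probability at least $1-n^{-a}$ for a constant $a$ of our choice.

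\begin{definition}
Let $g$ be the minimum weight of a directed cycle in $G$, with $g=\infty$ if there is none. An \textbf{$\alpha$-approximation of MWC} is a value $\mu$ with $g\le\mu\le\alpha g$.
\end{definition}

Our algorithms deliver $\mu$ to every vertex. Note~\ref{note:cycle} shows how to ensure in addition that $\mu$ is the weight of a simple cycle. The lower bound holds even if only one vertex has to learn $\mu$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix constants $\epsilon>0$ and $\alpha\ge 2$. The following hold for directed graphs in the CONGEST model.
\begin{enumerate}[label=\Alph*.]
\item Every randomized $\alpha$-approximation algorithm for MWC needs $\Omega(\sqrt{n}/\log n)$ rounds, even on unweighted graphs with $D=\Theta(\log n)$.
\item In unweighted graphs, a 2-approximation of MWC can be computed w.h.p.\ in $\tilde{O}(n^{2/3}+D)$ rounds.
\item In weighted graphs, a $(2+\epsilon)$-approximation of MWC can be computed w.h.p.\ in $\tilde{O}(n^{2/3}+D)$ rounds.
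\end{enumerate}
\end{theorem}

\subsection{Significance of our Results}

The bounds are known, and our contribution is the proof. It removes three parts of the argument in~\cite{MR}.
\begin{itemize}
\item That argument first develops algorithms for multiple source BFS and approximate SSSP at unbounded distances. We need only distances \emph{to} one sample, up to a fixed radius.
\item It prunes searches by a lemma of~\cite{CL}, and bounds their size by following a random halving process over $\log n$ groups of samples. We prune by the triangle inequality and bound the size by one union bound (Lemma~\ref{lem:landmarks}).
\item It detects overflowing vertices while the searches run, relates them to bottleneck vertices, counts those, and handles them by a separate BFS. We block a set of vertices beforehand and repeat the same step (Algorithm~\ref{alg:short}). The route of every search is fixed before any random delay is drawn.
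\end{itemize}
The last change also gives the exponent $2/3$. This comparison is with~\cite{MR}. We have not compared our argument with the details of the directed algorithm in~\cite{CLM}, and some of our steps may have counterparts there.

\subsection{Techniques}

\paragraph{Lower Bound.}
We use the reduction from set disjointness in~\cite{MR}, on a variant of the graph of~\cite{DHK}. The two-party simulation of~\cite{DHK} is short for this graph, so we include it.

\paragraph{Upper Bounds.}
We sample about $n^{1/3}$ vertices and broadcast the short distances among them. This finds long cycles. It also yields a threshold $L$ such that no two samples have round trip distance at most $2L$, and it leaves only cycles of weight at most $L$ to be found.

A search from $v$ need not pass through $y$ if it cannot get back to $v$ within total weight $L$. Each sample $t$ gives the lower bound $d(y,t)-d(v,t)$ on the weight of the way back. Among any two samples near $v$, one rules out the other in this way. So $O(\log n)$ samples rule out all the rest, and hence all but $\tilde{O}(n^{2/3})$ vertices of the graph.

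Many small searches can still meet at one vertex. We therefore run a few randomly chosen searches first and block every vertex they reach. This removes the congestion. The blocked vertices, which in expectation are at most half as many as the sources, become the next sources.

\subsection{Prior Work}

\paragraph{Sequential Minimum Weight Cycle.}
Pruning a search with polylogarithmically many sampled vertices is due to Chechik, Liu, Rotem and Sidford~\cite{CLRS}. It was sharpened to ratio 2 by Dalirrooyfard and Vassilevska Williams~\cite{DV} and by Chechik and Lifshitz~\cite{CL}. Our elimination rule is a threshold form of their rules, and our choice of $L$ follows~\cite{DV}. We express the rule through the landmark bound of Goldberg and Harrelson~\cite{GH}.

\paragraph{Distributed Minimum Weight Cycle.}
From~\cite{MR} we keep the split into long and short cycles, the skeleton graph, the idea that a search carries its own eliminating vertices, and the idea of searching from congested vertices. Lower bounds stronger than Theorem~\ref{thm:main}.A appear in~\cite{CCD,CLM}. They are unconditional for small ratios and rest on a girth conjecture in general.

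\paragraph{Other Tools.}
Logarithmic dominating sets in tournaments are classical~\cite{Erdos}, and the union bound over sets with short descriptions is the Occam, or $\epsilon$-net, argument~\cite{BEHW,HW}. Resampling from a shrinking set of overloaded vertices resembles the center selection of Thorup and Zwick~\cite{TZ}. Random delays come from~\cite{LMR,Ghaffari}, and our use of scaling follows~\cite{Nanongkai}. We prove the forms of these tools that we need.

\section{Lower Bound}

\begin{fact}[\cite{KS,Razborov}]\label{fact:disj}
Suppose Alice holds $X\subseteq\{1,\dots,q\}$ and Bob holds $Y\subseteq\{1,\dots,q\}$. Any protocol with shared randomness that decides whether $X\cap Y=\emptyset$ with error at most $1/3$ uses $\Omega(q)$ bits.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}.A]
Let $\ell=\lfloor\sqrt{n}/\log n\rfloor$ and $q=\lfloor n/(2\ell)\rfloor-2$. For $1\le j\le\ell$, column $j$ contains a hub $u_j$ and vertices $v_j^0,\dots,v_j^q$. The remaining vertices, at least $n/2$ of them, are placed in column 1 and form one directed cycle. The other edges are as follows.
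\begin{itemize}
\item Row $i\ge1$ is the path $v_1^i\to\dots\to v_\ell^i$, and row 0 is the path $v_\ell^0\to\dots\to v_1^0$.
\item There is an edge $v_1^0\to v_1^i$ for each $i\in X$, and an edge $v_\ell^i\to v_\ell^0$ for each $i\in Y$.
\item Every other vertex of column $j$ has an edge to $u_j$. The hubs form a balanced binary search tree, keyed by index and directed away from the root.
\end{itemize}
No cycle contains a hub. A cycle in the rows must enter and leave some row $i\ge1$, which is possible exactly when $i\in X\cap Y$. So $g=2\ell$ if the sets meet and $g\ge n/2$ otherwise, and an $\alpha$-approximation distinguishes these cases.

The tree gives $D=O(\log n)$. Contracting the columns leaves $\ell$ vertices of degree at most 5, so $D=\Omega(\log n)$. Only $O(\log n)$ tree edges cross the gap between two consecutive columns, since at each depth at most one subtree has hubs on both sides.

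Consider an algorithm with $T$ rounds, where $2T+2\le\ell$; otherwise we are done. Alice and Bob maintain the following invariant. After round $k$, Alice knows the states of all vertices in columns $1,\dots,\ell-1-k$, and Bob knows those in columns $k+2,\dots,\ell$. This holds for $k=0$, as $X$ affects only column 1 and $Y$ only column $\ell$.

For round $k+1\le T$, Alice needs the messages entering columns $1,\dots,\ell-2-k$. She can compute all of them except those on the $O(\log n)$ tree edges coming from columns $\ell-k,\dots,\ell$. Bob knows their senders, since $\ell-k\ge k+2$, and he forwards these messages. Bob's update is symmetric.

After round $T$ the state of each vertex is known to some player, so they have decided disjointness with $O(T\log^2n)$ bits. By Fact~\ref{fact:disj}, $T=\Omega(q/\log^2n)=\Omega(\sqrt{n}/\log n)$.
\end{proof}

\section{Multiple Source Searches with Deadlines}

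In this section and the next, weights are \emph{positive} integers.

\begin{definition}
A \textbf{search} from $v$ of radius $r$ has a header of $O(\log n)$ words, known to $v$. From the header and its own data, each vertex $y$ can compute a \textbf{deadline} $\tau(y)\le r$. The search runs in steps $0,\dots,r$.
\begin{itemize}
\item The source $v$ is \textbf{reached} in step 0.
\item A vertex $x$ reached in step $j$ sends $v$, $j$ and the header along its outgoing edges in that step, and sends nothing else. On edge $(x,y)$, this message is an \textbf{offer} to $y$ of value $j+w(x,y)$.
\item A vertex $y\ne v$ is reached in the first step $j$ for which it holds an offer of value $j$, provided $j\le\tau(y)$. Otherwise it is never reached.
\end{itemize}
\end{definition}

Two properties follow by induction, on the steps and along the path respectively.
\begin{enumerate}[label=(S\arabic*)]
\item A vertex reached in step $j$ ends a simple path of weight $j$ from $v$. Hence the value of every offer to $v$ is the weight of a cycle through $v$.
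\item Suppose that on some path from $v$, the weight of each nonempty prefix is at most the deadline of its last vertex. Then every vertex of the path is reached no later than the weight of its prefix.
\end{enumerate}
In particular, if all deadlines equal $r$, then every $y$ with $d(v,y)\le r$ learns $d(v,y)$.

\begin{lemma}\label{lem:schedule}
Let $r,\rho\le n$ be known to all vertices. Consider searches of radius $r$ from distinct sources, such that each vertex is reached by at most $\rho$ of them. W.h.p.\ they can all be run in $\tilde{O}(r+\rho)$ rounds.
\end{lemma}
\begin{proof}
Each source $v$ picks $\delta_v\in\{1,\dots,\rho\}$ uniformly at random, and step $j$ of its search is executed in phase $\delta_v+j$. In each search that reaches it, a vertex sends in just one step, and that step does not depend on the delays. So the probability that a given vertex sends for $b=\lceil\log n\rceil$ or more searches in a given phase is at most $\binom{\rho}{b}\rho^{-b}\le1/b!=n^{-\omega(1)}$. By a union bound, w.h.p.\ each of the $r+\rho$ phases fits in $O(\log^2n)$ rounds.
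\end{proof}

\section{Approximate Directed MWC}

Let $h=\lceil n^{2/3}\rceil$ and let $c\ge3$ be a large constant. Form $S$ by sampling each vertex independently with probability $(c\ln n)/h$. By a Chernoff bound, $|S|=\tilde{O}(n^{1/3})$ w.h.p. For every $b\ge1$,
\begin{equation}\label{eq:hit}
\text{a fixed set of at least $bh$ vertices misses $S$ with probability at most $n^{-cb}$.}
\end{equation}
Fix a minimum weight cycle $C$, if one exists. If $C$ has more than $2h$ edges, then by~\eqref{eq:hit}, w.h.p.\ every $h$ consecutive vertices of $C$ include a sample. Hence, w.h.p.,
\begin{equation}\label{eq:long}
\text{$C$ has at most $2h$ edges, or $S$ cuts $C$ into two or more paths of at most $h$ edges.}
\end{equation}

\begin{algorithm}[t]
\caption{Approximate MWC for Positive Integer Weights}\label{alg:main}
\begin{algorithmic}[1]
\Require Directed graph $G$, the sample $S$, and an integer $H$ with $2h\le H=O(h)$.
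\Ensure Every vertex knows a skeleton graph $K$ and an estimate $\mu$.
\State In the reversed graph, run a search from each $t\in S$ with all deadlines equal to $2H$. Each vertex $y$ learns $d(y,t)$ if it is at most $2H$.\label{line:dist}
\State Each $s\in S$ broadcasts the distances it learned. Let $K$ be the graph on $S$ with an edge $(s,t)$ of weight $d(s,t)$ whenever $s\ne t$ and $d(s,t)\le2H$.\label{line:broadcast}
\State Let $\mu_0$ be the minimum weight of a cycle in $K$ ($\infty$ if there is none).
\State Let $L$ be the largest integer with $L\le H$ and $2L<\mu_0$.
\State Compute $\mu_1$ by Algorithm~\ref{alg:short}, and return $\mu=\min(\mu_0,\mu_1)$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} uses $S$ to compute a first estimate $\mu_0$ and a threshold $L\ge0$. These satisfy
\begin{equation}\label{eq:far}
d(s,t)+d(t,s)>2L\quad\text{for all distinct }s,t\in S,
\end{equation}
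since otherwise $s$ and $t$ would form a cycle in $K$ of weight at most $2L<\mu_0$. We now use~\eqref{eq:far} to compute $g$ exactly when $g\le L$.

\subsection{Computing Short MWC}

\paragraph{Landmarks.}
Let $B(v)=\{t\in V: d(v,t)\le L\}$. For a set $R\subseteq B(v)$ of \emph{landmarks}, define
\[
\pi_{v,R}(y)=\max\bigl(\{0\}\cup\{d(y,t)-d(v,t):t\in R\}\bigr),\qquad
P(v,R)=\{y\in V: d(v,y)+\pi_{v,R}(y)\le L\}.
\]
Put $\beta=\lfloor\log n\rfloor+1$ and $\sigma=2\beta h$.

\begin{lemma}\label{lem:landmarks}
Each vertex $v$ can choose, without communication, a set $R(v)\subseteq S\cap B(v)$ of at most $\beta$ landmarks so that w.h.p.\ $|P(v,R(v))|\le\sigma$ for all $v$.
\end{lemma}
\begin{proof}
For $s,t\in B(v)$, say that $t$ \emph{eliminates} $s$ if
\[
d(v,s)+d(s,t)>L+d(v,t).
\]
Then $P(v,R)$ consists of the vertices of $B(v)$ that no landmark eliminates. Of any two distinct samples $s,t\in B(v)$, one eliminates the other. Otherwise, adding the two reversed inequalities would give $d(s,t)+d(t,s)\le2L$, contrary to~\eqref{eq:far}. Vertex $v$ can decide elimination between samples from lines~\ref{line:dist} and~\ref{line:broadcast} of Algorithm~\ref{alg:main}: if it does not know $d(s,t)$, then $d(s,t)>2H\ge L+d(v,t)$.

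Start with $U=S\cap B(v)$. While $U$ is nonempty, by averaging some $t\in U$ eliminates at least $(|U|-1)/2$ other members of $U$. Add $t$ to $R(v)$, and remove from $U$ both $t$ and all vertices that it eliminates. Each step at least halves $|U|$, so there are at most $\beta$ steps. At the end,
\[
P(v,R(v))\setminus R(v)\ \text{ misses } S.
\]

Now consider the sets $P(v,R)\setminus R$ for \emph{all} choices of $v\in V$, $L\in\{0,\dots,H\}$ and $R\subseteq B(v)$ with $|R|\le\beta$. This family does not depend on $S$, and it has at most $n(H+1)(n+1)^\beta\le n^{2\beta}$ members. By~\eqref{eq:hit}, the probability that some member of size at least $\beta h$ misses $S$ is at most $n^{2\beta-c\beta}\le n^{-\beta}$. Outside this event, $|P(v,R(v))|\le\beta h+\beta\le\sigma$ for all $v$.
\end{proof}

\paragraph{Restricted Searches.}
Write $\pi_v=\pi_{v,R(v)}$ and $P(v)=P(v,R(v))$. For $Z\subseteq V$ and $v\notin Z$, the \emph{search from $v$ avoiding $Z$} has radius $L$ and header $\{(t,d(v,t)):t\in R(v)\}$. The deadline of $y$ is $-1$ if $y\in Z$, and $L-\pi_v(y)$ otherwise. A vertex that knows whether it is in $Z$ can compute its deadline from the header. The only exception is when $d(y,t)>2H$ for some landmark $t$. Then the deadline is negative, and $y$ can treat it as $-1$.

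\begin{lemma}\label{lem:search}
The search from $v$ avoiding $Z$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It reaches only vertices of $P(v)\setminus Z$, and it reaches all of $P(v)$ if $Z=\emptyset$.
\item If $v$ lies on a cycle of weight $a\le L$ that is disjoint from $Z$, then $v$ receives an offer of value at most $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\pi_v(v)=0$, so $v\in P(v)\setminus Z$. Any other vertex $y$ reached in step $j$ lies outside $Z$ and has $d(v,y)\le j\le L-\pi_v(y)$. This proves the first half of (i).

Next take a walk from $v$ to some $y$ that avoids $Z$ and has weight $a\le L-\pi_v(y)$. If a prefix of weight $j$ ends at $x$, then the triangle inequality gives
\[
\pi_v(x)\le d(x,y)+\pi_v(y)\le(a-j)+\pi_v(y)\le L-j.
\]
So every prefix meets its deadline, and (S2) applies. Taking a shortest path to $y\in P(v)$ completes (i). Taking the cycle, with $y=v$, shows that the predecessor $x$ of $v$ is reached by step $a-w(x,v)$, which gives (ii).
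\end{proof}

\paragraph{Avoiding Congestion.}
Algorithm~\ref{alg:short} runs these searches in batches. A vertex needs to know only its own membership in the sets $A$ and $Z$.

\begin{algorithm}[t]
\caption{Short Cycle Subroutine}\label{alg:short}
\begin{algorithmic}[1]
\Require The distances and the threshold $L$ computed by Algorithm~\ref{alg:main}.
\Ensure $\mu_1\ge g$, with equality if $g\le L$.
\State Each vertex $v$ chooses $R(v)$ as in Lemma~\ref{lem:landmarks}. Set $A\gets V$.
\For{$\lceil(c+1)\log n\rceil$ iterations}
\State Each vertex of $A$ independently becomes a \emph{pilot} with probability $1/(2\sigma)$.
\State Run the searches from the pilots, avoiding $\emptyset$. Let $Z$ be the set of vertices reached.\label{line:pilot}
\State Run the searches from $A\setminus Z$, avoiding $Z$. Each source records the offers it receives in its own search.\label{line:rest}
\State $A\gets Z$.
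\EndFor
\State Return the least recorded value $\mu_1$ ($\infty$ if there is none), found by convergecast.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:short}
W.h.p., Algorithm~\ref{alg:short} takes $\tilde{O}(n^{2/3}+D)$ rounds and returns $\mu_1\ge g$, with equality if $g\le L$.
\end{lemma}
\begin{proof}
Fix $S$ such that $|P(v)|\le\sigma$ for all $v$. By Lemma~\ref{lem:search}(i), $Z$ is the union of the sets $P(v)$ over the pilots $v$.

\smallskip\noindent\textbf{Correctness:}
By (S1), $\mu_1\ge g$. Given $A$, the expected size of $Z$ is at most $\sigma\cdot|A|/(2\sigma)=|A|/2$. After the last iteration the expected size of $A$ is therefore at most $n^{-c}$, so w.h.p.\ $A$ is empty.

Suppose $g\le L$. The set $A$ meets $C$ at the start but not at the end. So in some iteration $A$ meets $C$ and $Z$ does not. By Lemma~\ref{lem:search}(ii), a vertex of $A\cap C$ records the value $g$ in that iteration.

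\smallskip\noindent\textbf{Round complexity:}
Let $\rho=\lceil2c\sigma\ln n\rceil=\tilde{O}(n^{2/3})$, and condition on $A$ at the start of an iteration. The expected number of pilots is at most $n^{1/3}$, so w.h.p.\ line~\ref{line:pilot} runs at most $\rho$ searches.

If a vertex $y$ lies in $P(v)$ for more than $\rho$ vertices $v\in A$, then one of them is a pilot except with probability $(1-1/(2\sigma))^{\rho}\le n^{-c}$. So w.h.p.\ every such $y$ is in $Z$. By Lemma~\ref{lem:search}(i), each vertex is then reached by at most $\rho$ searches in line~\ref{line:rest}.

By Lemma~\ref{lem:schedule}, both lines take $\tilde{O}(L+\rho)=\tilde{O}(n^{2/3})$ rounds. There are $O(\log n)$ iterations and one convergecast.
\end{proof}

We can now analyze Algorithm~\ref{alg:main}.

\begin{lemma}\label{lem:main}
W.h.p., Algorithm~\ref{alg:main} takes $\tilde{O}(n^{2/3}+D)$ rounds and returns $\mu\ge g$, with $\mu\le2g$ if $g\le H$.
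\end{lemma}
\begin{proof}
\textbf{Correctness:}
A cycle of $K$ expands to a nonempty closed walk in $G$ of the same weight, and this walk contains a cycle. So $\mu_0\ge g$, and hence $\mu\ge g$. If $g\le L$, then $\mu_1=g$ by Lemma~\ref{lem:short}. If $L<g\le H$, then $\mu_0\le2g$ by the maximality of $L$.

\smallskip\noindent\textbf{Round complexity:}
Line~\ref{line:dist} takes $\tilde{O}(H+|S|)$ rounds by Lemma~\ref{lem:schedule}, and line~\ref{line:broadcast} takes $O(|S|^2+D)$ rounds. Lemma~\ref{lem:short} covers the remaining communication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.B]
Run Algorithm~\ref{alg:main} with unit weights and $H=2h$. By Lemma~\ref{lem:main}, only the case $2h<g<\infty$ remains. Here~\eqref{eq:long} shows that the samples on $C$ form a cycle in $K$ of weight at most $g$, so $\mu=g$.
\end{proof}

\section{Weighted MWC}

We run Algorithm~\ref{alg:main} on rounded copies of $G$ and combine the skeleton graphs.

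\begin{proof}[Proof of Theorem~\ref{thm:main}.C]
Assume $\epsilon\le1$. We first obtain ratio $2+\epsilon/2$ for positive weights.

\smallskip\noindent\textbf{Scaling:}
Put $\eta=\epsilon/4$ and $H=\lceil4h/\eta\rceil+2h$. For $\lambda=1,2,4,\dots,2^{\lceil\log(nW)\rceil}$, let $G_\lambda$ be $G$ with weights $w_\lambda(e)=\lceil w(e)/\lambda\rceil$. Every path or cycle $F$ with at most $2h$ edges has a scale $\lambda$ such that
\begin{equation}\label{eq:scale}
w_\lambda(F)\le H\qquad\text{and}\qquad\lambda\,w_\lambda(F)\le(1+\eta)\,w(F).
\end{equation}
Indeed, take the least $\lambda$ with $w(F)/\lambda\le4h/\eta$. The first bound follows from $w_\lambda(F)\le w(F)/\lambda+2h$. If $\lambda=1$, there is no rounding. Otherwise minimality gives $2h\lambda<\eta\,w(F)$, and the second bound follows as well.

\smallskip\noindent\textbf{Algorithm:}
Run Algorithm~\ref{alg:main} on each $G_\lambda$ with the same sample $S$, obtaining an estimate $\mu^{(\lambda)}$ and a skeleton $K_\lambda$. Let $K^*$ be the union of the graphs $K_\lambda$, with the weights of $K_\lambda$ multiplied by $\lambda$. Return the least of the values $\lambda\mu^{(\lambda)}$ and the cycle weights of $K^*$. There are $O(\log n)$ scales, so this takes $\tilde{O}(n^{2/3}+D)$ rounds.

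\smallskip\noindent\textbf{Correctness:}
Since $\lambda w_\lambda\ge w$, each finite candidate is at least the weight of a nonempty closed walk in $G$, and so is at least $g$. If $C$ has at most $2h$ edges, apply~\eqref{eq:scale} to $C$. For that scale, Lemma~\ref{lem:main} gives
\[
\lambda\mu^{(\lambda)}\le2\lambda\,w_\lambda(C)\le(2+\epsilon/2)\,g.
\]
Otherwise, apply~\eqref{eq:scale} to each of the paths in~\eqref{eq:long}. This gives a cycle in $K^*$ of weight at most $(1+\eta)g$.

\smallskip\noindent\textbf{Zero weights:}
Put $N=\lceil6n/\epsilon\rceil$ and run the above algorithm with the positive weights $Nw(e)+1$. Their MWC lies between $Ng$ and $Ng+n$. From the resulting estimate $\mu'$, output $\mu=\lfloor\mu'/N\rfloor$. Then
\[
g\le\mu\le(2+\epsilon/2)(g+\epsilon/6)\le(2+\epsilon/2)g+\epsilon/2.
\]
If $g=0$, the integer $\mu$ is 0. If $g\ge1$, then $\mu\le(2+\epsilon)g$.
\end{proof}

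\begin{note}\label{note:cycle}
The definition in~\cite{MR} asks that the output be the weight of an actual cycle. One more step achieves this. A finite output $\mu$ of either algorithm comes with a vertex $v$, namely the source that recorded it or a vertex of the skeleton cycle. This vertex lies on a nonempty closed walk of original weight at most $\mu$, and hence on a simple cycle of weight at most $\mu$.

Exact distances from one source, in a directed graph with polynomially bounded non-negative integer weights, can be computed w.h.p.\ in $\tilde{O}(\sqrt{n}D^{1/4}+D)$ rounds~\cite{CM}, and $\sqrt{n}D^{1/4}\le n^{2/3}+D$. Compute them from $v$, and output the minimum of $d(v,x)+w(x,v)$ over the edges $(x,v)$. This is the weight of a simple cycle, and it is at most $\mu$.
\end{note}

\section{Conclusion and Open Problems}

We have proved the directed MWC bounds of~\cite{MR}, with the exponent of~\cite{CLM}, from searches with deadlines, greedily chosen landmarks and a halving loop.

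For ratio 2 in unweighted graphs, there is still a gap between $\tilde{\Omega}(n^{3/5})$ and $\tilde{O}(n^{2/3}+D)$. Our exponent balances the cost $|S|^2$ of the broadcast against the size $n/|S|$ of a search. An improvement along these lines would have to choose landmarks and find long cycles without broadcasting the whole skeleton. For weighted graphs, our only loss beyond ratio 2 comes from rounding, and we do not know how to avoid it within the same number of rounds.

\end{document}
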